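\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}
\title{A short proof that knots in a page have large bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bowman and Johnson that a
  page of an open book contains knots of arbitrarily large genus $g$
  bridge number, for all $g$ below the genus of the Heegaard surface
  made from two pages. The proof puts the binding in thin position and
  counts parallel arcs and curves on a level surface. We also show that
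  the original statement needs an exception for certain central
  monodromies, and we prove it in all other cases.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed orientable $3$--manifold, assumed connected,
with an \defn{open book decomposition} $(L,\pi)$. Thus
$\pi\colon M\setminus L\to\R/\Z$ is a fibration whose fibers close up to
surfaces $F^s$, the \defn{pages}, bounded by the link $L$. We identify
$F^0$ with a surface $F$. The \defn{monodromy} $\phi$ is an element of
$\Mod(F)$, the mapping class group of $F$ relative to its boundary. Any
two pages together form a Heegaard surface of genus $1-\chi(F)$, so the
Heegaard genus $g(M)$ is at most this number.

A knot $K\subseteq M$ is in \defn{$b$--bridge position} with respect to a
Heegaard surface if it meets each handlebody in $b\geq1$ arcs that are
simultaneously parallel into the surface. The least such $b$, over all
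Heegaard surfaces of genus $g$, is the \defn{genus $g$ bridge number}
$b_g(K)$. A curve in a page lies on a Heegaard surface of genus
$1-\chi(F)$. Bowman and Johnson \cite[Theorem 1.1]{BJ} found that its
bridge number can nevertheless be large in every smaller genus. We prove
their theorem in the following form.

\begin{theorem}\label{main}
  Suppose that $F$ is not a disk, an annulus or a pair of pants, and that
  \begin{equation}\tag{$*$}\label{star}
    \phi\text{ is not central in }\Mod(F),\quad\text{or}\quad g(M)=1-\chi(F).
  \end{equation}
  Then for each integer $D>0$, infinitely many simple closed curves
  $K\subseteq F$ have the following properties:
  \begin{enumerate}
  \item $b_g(K)>D$ whenever $g(M)\leq g\leq-\chi(F)$,
  \item the exterior of $K$ has Heegaard genus $1-\chi(F)$, and
  \item if $M=S^3$, then $K$ is hyperbolic.
  \end{enumerate}
  Condition \eqref{star} is automatic when $L$ is connected. If it fails,
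  then for large $D$ no curve in $F$ satisfies \textup{(1)}.
\end{theorem}

Curves are counted up to isotopy in $F$. Whenever the range in (1) is
nonempty, letting $D$ grow gives infinitely many knot types.

Condition \eqref{star} does not appear in \cite{BJ}, but the last
sentence of the theorem shows that it cannot be dropped. For example,
the boundary connected sum of three Hopf bands in $S^3$ is a four-holed
sphere whose monodromy is a product of boundary twists. This is central,
and the page carries only finitely many knot types. (It is
\cite[Corollary 3.4]{BJ} that fails for such monodromies.) So
Theorem~\ref{main} covers every open book for which the original
statement is true. In particular, the following two applications from
\cite{BJ} stand.

\begin{corollary}
  Given $g\geq g(M)$ and $D>0$, infinitely many knots $K\subseteq M$ satisfy
  $b_{g'}(K)>D$ for all $g(M)\leq g'\leq g$.
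\end{corollary}
\begin{proof}
  Take an open book with connected binding \cite{Myers}, plumb on trefoil
  fibers until $-\chi(F)>g$, and apply the theorem.
\end{proof}

The fibers of the trefoil and the figure eight knot carry Berge's knots
of types VII and VIII \cite{Berge}. This gives the second application,
which was also proved in \cite{BTZ} and was known earlier to Baker and
Johnson.

\begin{corollary}
  The genus one bridge number is unbounded on the hyperbolic Berge knots
  of each of the types VII and VIII.
\end{corollary}

As in \cite{BJ}, and before that \cite{BS}, we follow the intersection of
a surface with the pages once around the open book. The proof in
\cite{BJ} obtains the surface from the classification of weakly reducible
bridge surfaces and a study of double saddles on strongly irreducible
ones. It then applies an index count and the Gromov hyperbolicity of the
arc and curve complex. We need none of these. We choose $K$ to be far
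from $\phi(K)$, and prove one counting statement
(Proposition~\ref{count}). Applied to the levels of a bridge sweepout, it
first shows that $L$ can be made to meet each level in few points, and
then that some level has genus at least $1-\chi(F)$. Applied to a torus,
it gives hyperbolicity.

The individual techniques are known. The thin position argument is
Gabai's \cite{Gabai}. Baker, Gordon and Luecke \cite{BGL} use it to thin
an auxiliary link without disturbing a knot, with the same allowance for
a component that meets a level twice. Johnson \cite{JohnsonOB} and Cengiz
\cite{Cengiz} use thin position relative to a binding to bound the least
translation distance of a monodromy; Cengiz's combination of thin position
and sweepouts is the closest to ours. Averaging over the points where a
surface meets the binding occurs in \cite{BJ} and \cite{IK}. Our genus
bound is a form of Johnson's spanning argument \cite{JohnsonFlip}.
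Lemma~\ref{far} adapts the Kobayashi--Luo proof that the curve complex has
infinite diameter \cite{Kobayashi,MM}, and replaces the appeal to
\cite{RafiSchleimer} in \cite{BJ}.

\section{Definitions}

From now on $F$ is not a disk, an annulus or a pair of pants, so
$\chi(F)<0$. We write $|X|$ for the number of components of $X$. Curves
and arcs in a surface are simple and properly embedded. They are
\defn{essential} if they neither bound a disk nor are parallel into the
boundary. A \defn{spine} of a surface or handlebody is a graph in its
interior of which it is a regular neighborhood.

We parametrize the pages by a map $q\colon F\times\R\to M$ with
\[ q(F\times\{s\})=F^s,\qquad q(x,s)=q(\phi(x),s+1). \]
It is the infinite cyclic covering over $M\setminus L$, and it is given by
polar coordinates near $L$.

Call an essential curve $K\subseteq F$ \defn{primitive} if some arc crosses
it exactly once. Such curves exist: take a nonseparating curve, or any
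essential curve if $F$ is planar.

\begin{lemma}\label{core}
  Let $K$ be primitive and let $Y$ be a spine of a page other than $F^0$.
  Then the exterior of $K\cup Y$ is a compression body of genus
  $1-\chi(F)$ whose negative boundary is the torus around $K$. In
  particular, the exterior of $K$ has Heegaard genus at most $1-\chi(F)$.
\end{lemma}
\begin{proof}
  Up to an isotopy fixing $K$, the exterior of $Y$ is a handlebody
  $q(F\times J)$, where $J$ is an interval about $0$. Let $a$ be an arc
  crossing $K$ once. Then $K$ is parallel to a curve on the boundary of
  the handlebody that meets the disk $q(a\times J)$ once. So $K$ is a core.
\end{proof}

Let $\iota$ denote geometric intersection number in $F$, with the ends of
arcs free to slide in $\partial F$. For $n\geq1$, form the graph whose
vertices are the isotopy classes of essential curves and arcs, with $a$
joined to $b$ when $\iota(a,b)\leq n$. Write $d_n$ for distance in this
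graph.

\section{Curves moved far by the monodromy}

Dehn twists generate $\Mod(F)$, twists about boundary components are
central, and $\phi$ commutes with the twist about a curve exactly when it
fixes that curve up to isotopy \cite{FM}. So $\phi$ is central if and only
if it fixes every essential curve.

We use the following facts of Thurston's theory \cite{FLP}. The essential
curves lie in the compact space $\PML(F)$ of projective measured
laminations, and $\iota$ extends to a continuous homogeneous pairing on
measured laminations. A pseudo-Anosov map $\psi$ has an attracting
lamination $\lambda$, and $\psi^j(c)\to[\lambda]$ for every essential curve
$c$. This $\lambda$ is not a curve, and $\iota(\lambda,\mu)=0$ only when
$\mu$ is a multiple of $\lambda$. Attracting laminations are dense in
$\PML(F)$.

\begin{lemma}\label{far}
  If $\phi$ is not central, there are primitive curves $K_j$ such that
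  $d_n(K_j,\phi(K_j))\to\infty$ for every $n$.
\end{lemma}
\begin{proof}
  Since $\phi$ moves some curve, it moves every point of a nonempty open
  subset of $\PML(F)$. Choose a pseudo-Anosov $\psi$ whose attracting
  lamination satisfies $\phi[\lambda]\neq[\lambda]$. Put $K_j=\psi^j(K_0)$,
  where $K_0$ is primitive.

  We claim that if $a_j$ and $b_j$ are essential curves with
  $a_j\to[\lambda]$ and $\iota(a_j,b_j)$ bounded, then $b_j\to[\lambda]$.
  Rescale the curves to have length one in a fixed hyperbolic metric. The
  original lengths of the $a_j$ tend to infinity, and those of the $b_j$
  are bounded below, so the rescaled intersection numbers tend to zero.
  Thus every limit point $[\mu]$ of the $b_j$ has $\iota(\lambda,\mu)=0$,
  which proves the claim.

  Suppose that along a subsequence $K_j$ is joined to $\phi(K_j)$ by a
  $d_n$--path of fixed length. Replace each arc $a$ on these paths by an
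  essential boundary curve of a neighborhood of $a\cup\partial F$; one
  exists by our assumption on $F$. Consecutive terms now intersect at most
  $4n+4$ times. Applying the claim at each step gives
  $\phi(K_j)\to[\lambda]$. But $\phi(K_j)\to\phi[\lambda]$, a contradiction.
\end{proof}

\section{Surfaces and the pages}\label{surfaces}

Let $S\subseteq M$ be a closed, connected, orientable surface of genus $g$
that meets $L$ transversely in $v$ points. Put
\[ Z_s=\{x\in F: q(x,s)\in S\},\qquad\text{so that}\qquad Z_{s+1}=\phi(Z_s). \]
Call $s$ \defn{regular} if $F^s$ is transverse to $S$. Then $Z_s$ is a
$1$--manifold, and each point of $S\cap L$ is an end of exactly one of its
arcs. The surface $q^{-1}(S)\subseteq F\times\R$ covers the compact surface
$S_L$ obtained from $S$ by replacing each point of $S\cap L$ with a
boundary circle.

We say that $S$ is \defn{generic} if it has finitely many tangencies with
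the pages, each a center, a saddle or a birth--death point, and at most
two on any page.

A component of $L\setminus S$ is a \defn{cap} if it cobounds a disk in some
page with an arc along which that page meets $S$ transversely. The
interior of the disk is allowed to meet $S$. A cap persists under small
changes of $S$, and its disk can be moved to any nearby page. If $s$ is
regular and $Z_s$ has an inessential arc, then an outermost arc in the
disk it cuts off gives a cap. Hence:
\begin{equation}\label{nocap}
  \text{an arc of $Z_s$ ending on a component of $L$ without caps is essential.}
\end{equation}

For the rest of this section, $S$ is generic, $K\subseteq F$ is an essential
curve, and $n\geq8$ is an integer with
\begin{equation}\label{meet}
  |Z_s\cap K|\leq n\quad\text{for all $s$ near $0$},
\end{equation}
these intersections being finite sets. Put $d=d_n(K,\phi(K))$. Choose
regular values $s_0<s_1<\dots<s_k=s_0+1$, with $s_0$ near $0$ and at most
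one nonregular value between consecutive terms.

\begin{lemma}\label{track}
  Suppose that $\gamma_i$ is an essential component of $Z_{s_i}$ for each
  $0\leq i\leq k$. Then at least $d-3$ of the $\gamma_i$, all with
  $0<i<k$, are pairwise nonparallel in $S_L$.
\end{lemma}
\begin{proof}
  As $s$ goes from $s_i$ to $s_{i+1}$, the set $Z_s$ changes by an isotopy,
  except in at most two small disks around tangencies. Just before and
  just after the tangencies, $Z_s$ meets each disk in at most two arcs or
  a small circle. So $Z_{s_i}$ and $Z_{s_{i+1}}$ can be made disjoint
  outside the disks, with at most four crossings in each disk. Thus
  $\iota(\gamma_i,\gamma_{i+1})\leq8\leq n$.

  By \eqref{meet}, every essential component of $Z_{s_0}$ is within
  distance one of $K$, and every essential component of
  $Z_{s_k}=\phi(Z_{s_0})$ is within distance one of $\phi(K)$. Therefore
  $K,\gamma_0,\dots,\gamma_k,\phi(K)$ is a $d_n$--path. For each of the
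  integers $2,\dots,d-2$, select a $\gamma_i$ at that distance from $K$. In
  $F$, no selected $\gamma_i$ is isotopic to another, or to a component of
  $Z_{s_0}$ or $Z_{s_k}$. In particular $0<i<k$.

  Suppose that selected $\gamma_i$ and $\gamma_j$ are opposite sides of an
  annulus or rectangle of parallelism in $S_L$. Lift this region to
  $R\subseteq F\times\R$ so that one side is $\gamma_i\times\{s_i\}$. The
  opposite side is either $\gamma_j\times\{s_j\}$ or lies outside
  $F\times[s_0,s_k]$. In the latter case $F\times\{s_0\}$ or
  $F\times\{s_k\}$ separates the two sides, so it meets $R$ in a
  $1$--manifold with a component parallel to them. In both cases,
  projecting to $F$ gives a proper homotopy from $\gamma_i$ to $\gamma_j$
  or to a component of $Z_{s_0}$ or $Z_{s_k}$. Properly homotopic essential
  curves or arcs are isotopic, so this is a contradiction.
\end{proof}

Define
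\[ C=12|\chi(F)|+8|L|+3. \]

\begin{prop}\label{count}
  Suppose that $g\leq-\chi(F)$ and $d>C$.
  \begin{enumerate}
  \item If $v\leq2|L|$, then some page has a spine disjoint from $S$.
  \item If $v\geq3$, then at least three points of $S\cap L$ lie on
    components of $L$ that contain caps.
  \end{enumerate}
\end{prop}
\begin{proof}
  The essential components of the $Z_{s_i}$, $0<i<k$, are disjoint in
  $S_L$, and they are essential there too. Indeed, an arc joins two
  different boundary circles. A curve lifts to a loop that is not null
  homotopic in $F\times\R$, whereas a boundary circle does not lift to a
  loop.

  (1) The surface $S_L$ contains at most $6g+3v$ disjoint, pairwise
  nonparallel essential arcs, and at most $3g+v$ such curves. Since
  $d-3>9g+4v$, Lemma~\ref{track} shows that some $Z_{s_i}$ has no essential
  component. Each of its components then cuts off a disk or a boundary
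  collar from $F$. The maximal such regions are disjoint, and a spine of
  $F$ can be isotoped off them.

  (2) Suppose instead that at least $v-2$ points of $S\cap L$ lie on
  components without caps. For each such point $p$, let $\gamma_i$ be the
  arc of $Z_{s_i}$ ending at $p$. By \eqref{nocap} and Lemma~\ref{track},
  these arcs represent at least $d-3$ parallelism classes in $S_L$. An arc
  has two ends, so each class arises from at most two points $p$. As
  $\chi(S_L)<0$, there are at most $-3\chi(S_L)=3(v-2+2g)$ classes in all,
  the number of edges in an ideal triangulation. Thus
  \[ (v-2)(d-3)\leq 6(v-2)+12g. \]
  This gives $d\leq 9+12g\leq C$, a contradiction.
\end{proof}

\section{Bridge number bounds}

The theorem will follow from this estimate, which holds for every
essential curve and every monodromy.

\begin{prop}\label{bound}
  Let $K\subseteq F$ be an essential curve with $b_g(K)\leq D$ for some
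  $g\leq-\chi(F)$, and let $n=\max\{8,2D\}$. Then $d_n(K,\phi(K))\leq C$.
\end{prop}

Suppose, for a contradiction, that $d_n(K,\phi(K))>C$. The bridge position
gives a sweepout $h\colon M\to[0,1]$. Here $G=h^{-1}(\{0,1\})$ is the union
of spines of the two handlebodies, and $h$ fibers $M\setminus G$ by genus
$g$ surfaces $\Sigma_t=h^{-1}(t)$. The knot $K$ misses $G$, and $h|_K$ is
Morse with at most $2D$ critical points.

We keep $h$ fixed and \defn{move} the open book, together with $K$, by
ambient isotopies that either fix $K$ or are small. This preserves the
stated properties of $K$. The nearby copies $q(K\times\{s\})$ share them,
so every $\Sigma_t$ satisfies \eqref{meet}.

Let $I\subseteq(0,1)$ be a compact interval of levels transverse to $L$.
The circle-valued functions $\pi|_{\Sigma_t\setminus L}$, $t\in I$, have no
critical points near $L$. By Cerf's theorem \cite{Cerf}, each member of a
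generic one-parameter family of functions is Morse with distinct critical
values, except for at most one birth--death point or one pair of equal
critical values (compare \cite{RS}). So a small move supported away from
$L$ makes every $\Sigma_t$, $t\in I$, generic. Proposition~\ref{count} then
applies to all these levels.

\begin{lemma}\label{thin}
  The open book can be moved so that $L$ misses $G$ and $h|_L$ is Morse,
  with one maximum and one minimum on each component.
\end{lemma}
\begin{proof}
  Consider positions in which $L$ misses $G$ and $h|_L$ is Morse with
  distinct critical values. Let $v$ be the greatest number of points in
  which a level meets $L$, and let $m$ be the number of intervals between
  consecutive critical values on which $v$ is attained. Choose a position
  minimizing $(v,m)$ lexicographically. A component with two maxima meets
  some level at least four times, so it is enough to rule out $v\geq3$.

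  Suppose that $v\geq3$, and let $(t_-,t_+)$ be one of the $m$ intervals.
  Then $L$ has a minimum at height $t_-$ and a maximum at height $t_+$. Call
  a cap for $\Sigma_t$ \defn{upper} or \defn{lower} according to the side of
  $\Sigma_t$ on which it lies. Some page descends from the maximum, and
  levels just below $t_+$ cut a small disk off this page. So these levels
  have upper caps. Likewise, levels just above $t_-$ have lower caps. Choose
  a compact interval $I\subseteq(t_-,t_+)$ with an upper cap at its top and
  a lower cap at its bottom, and make its levels generic.

  By Proposition~\ref{count}(2), every level in $I$ has a cap. Having an
  upper cap and having a lower cap are open conditions, so some $\Sigma_t$,
  $t\in I$, has both an upper cap $\beta_+$ and a lower cap $\beta_-$. We may
  assume that they share at most one endpoint. For if they share both, they
  make up a component of $L$ that meets $\Sigma_t$ just twice.
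  Proposition~\ref{count}(2) then gives a cap on another component, and we
  substitute it for one of them.

  Take the disks for $\beta_+$ and $\beta_-$ in two different pages, neither
  of them $F^0$. Then the disks miss $K$, and they meet each other in at
  most a common endpoint of the caps. Isotope $L$ across both disks, keeping
  $K$ fixed. This replaces $\beta_\pm$ by arcs $\alpha_\pm\subseteq\Sigma_t$.
  No level other than $\Sigma_t$ gains points of $L$, and every other level
  in $(t_-,t_+)$ loses two. If $\alpha_+$ and $\alpha_-$ share an endpoint,
  tilt their union to be monotone. Otherwise, push $\alpha_+$ down to form a
  single maximum just below $\Sigma_t$, and push $\alpha_-$ up to form a
  single minimum just above it.

  Now every level in $(t_-,t_+)$ meets $L$ at most $v-2$ times. Outside this
  interval we have only deleted parts of $L$, and have created no critical
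  points. So $(v,m)$ has decreased, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
  Position $L$ as in Lemma~\ref{thin}, and let $Y$ be a spine of $F^{1/2}$.
  After a small move, $Y$ misses $G$. Choose $\epsilon>0$ so that $L\cup Y$
  lies strictly between $\Sigma_\epsilon$ and $\Sigma_{1-\epsilon}$. Drag each
  maximum of $L$ along an ascending arc until it is above
  $\Sigma_{1-\epsilon}$, and each minimum along a descending arc until it is
  below $\Sigma_\epsilon$. By general position these arcs can be chosen to
  miss each other, $K$, $Y$ and the rest of $L$. So this move fixes $K$ and
  $Y$. Every level in $I=[\epsilon,1-\epsilon]$ now meets $L$ transversely in
  $2|L|$ points. Make these levels generic.

  Let $A$ be the set of $t\in I$ for which some page has a spine above
  $\Sigma_t$, and let $B$ be the set for which some page has a spine below
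  $\Sigma_t$. Both are open in $I$. The spine $Y$ shows that $\epsilon\in A$
  and $1-\epsilon\in B$, and Proposition~\ref{count}(1) shows that
  $A\cup B=I$. Hence some $\Sigma_t$ separates two spines $Y_+$ and $Y_-$ of
  pages. After pushing one of them slightly, we may assume that their pages
  are different.

  Let $P$ be the union of two further pages that separate $Y_+$ from $Y_-$.
  Then $Y_\pm$ are spines of the handlebodies bounded by $P$, so
  \[ M\setminus(Y_+\cup Y_-)\cong P\times\R. \]
  The surface $\Sigma_t$ separates the two ends of this product, so it
  projects to $P$ with degree $\pm1$. A map of degree $\pm1$ is surjective on
  first homology. Therefore $g\geq g(P)=1-\chi(F)$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  If $g(M)=1-\chi(F)$, then (1) and (3) are vacuous. The Heegaard genus of a
  knot exterior is at least $g(M)$, so by Lemma~\ref{core} each of the
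  infinitely many primitive curves satisfies (2).

  Suppose then that $\phi$ is not central, and let $n=\max\{8,2D\}$. By
  Lemma~\ref{far}, infinitely many primitive curves $K$ have
  $d_n(K,\phi(K))>C$. Each satisfies (1) by Proposition~\ref{bound}. A genus
  $g$ splitting of the exterior of $K$ exhibits $K$ as a core of a handlebody
  in a genus $g$ splitting of $M$, so that $b_g(K)=1$. By (1) this forces
  $g>-\chi(F)$, and Lemma~\ref{core} gives (2).

  Now let $M=S^3$. Since $b_1(K)>1$, the knot $K$ is neither trivial nor a
  torus knot. By Thurston's theorem \cite{Thurston}, it is hyperbolic
  provided that every incompressible torus $T$ in its exterior is boundary
  parallel. Isotope $T$ in $M\setminus K$ to meet $L$ transversely in as few
  points as possible, and make it generic. It satisfies \eqref{meet} because
  it misses $K$. It has no cap: we could take the disk of a cap in a page
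  other than $F^0$, and pushing $L$ across this disk and slightly beyond would
  remove two points of $T\cap L$ by an isotopy fixing $K$. So
  $|T\cap L|\leq2$ by Proposition~\ref{count}(2). By
  Proposition~\ref{count}(1), $T$ misses a spine of some page, which we may
  take to be different from $F^0$. Thus $T$ lies in the compression body of
  Lemma~\ref{core}. A closed incompressible surface in a compression body is
  parallel to a component of the negative boundary. This proves (3).

  It remains to prove the two assertions about \eqref{star}. Let $\phi$ be
  central. It fixes every essential curve, so it acts trivially on
  $H_1(F;\Z/2)$. If $L$ is connected, then $H_1(M;\Z/2)$ is the cokernel of
  $\phi_*-1$ and so has dimension $1-\chi(F)$. Hence $g(M)=1-\chi(F)$, and
  \eqref{star} holds.

  Finally, let $\phi$ be central and $L$ arbitrary. For any $f\in\Mod(F)$, the
  map $f\times\mathrm{id}$ on $F\times[0,1]$, corrected by an isotopy between
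  $f\phi$ and $\phi f$, descends to a homeomorphism of $M$ that acts as $f$ on
  $F^0$. The curves in $F$ form finitely many $\Mod(F)$--orbits, so they
  represent finitely many knots up to homeomorphism of $M$. In particular
  $b_{g(M)}$ is bounded on them. If $g(M)\leq-\chi(F)$, it follows that (1)
  fails for every curve once $D$ is large.
\end{proof}

\end{document}
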